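\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\kw[1]{\mathtt{#1}}
\newcommand\unitT{\kw{unit}}
\newcommand\intT{\kw{int}}
\newcommand\T{\kw{T}}
\newcommand\LL{\kw{L}}
\newcommand\KK{\kw{K}}
\newcommand\may{\kw{may}}
\newcommand\must{\kw{must}}
\newcommand\val{\mathop{\kw{val}}}
\newcommand\lett[3]{\kw{let}\;#1\Leftarrow #2\;\kw{in}\;#3}
\newcommand\ifz[3]{\kw{ifz}\;#1\;#2\;#3}
\newcommand\uniq{\kw{uniq}}
\newcommand\quo{\kw{quote}}
\newcommand\evl{\kw{eval}}
\newcommand\Eval[1]{\llbracket #1\rrbracket}
\newcommand\PCF{\mathrm{PCF}_{\mathsf E}}
\newcommand\Z{\mathbb Z}
\newcommand\dv{\lightning}
\newcommand\cv{{\Downarrow}}
\newcommand\lr{\mathrel{\triangleleft}}
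\newcommand\EM{\leq_{\mathrm{EM}}}
\newcommand\st{\underline{*}}

\title{Full Abstraction for the Plotkin Powerdomain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Plotkin powerdomain models erratic choice, under which both may
  and must termination are observable. The known full abstraction
  proofs for powerdomain models do not apply to it at higher types,
  because it does not preserve bounded completeness. We settle the
  question for PCF with monadic types. No primitive in the style of
  parallel if is enough: full abstraction fails after adding
  termination testers and any finite set of constants of finite types,
  of whatever order. However, the testers and three computable
  constants do make the model inequationally fully abstract. The
  negative result rests on covering graphs of large prime degree. The
  positive one rests on covering graphs of large girth, which let us
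  represent every finite pointed poset by non-deterministically chosen
  codes in a Scott domain.
\end{abstract}

\section{Introduction}

Which primitives does a higher-order language with erratic choice need
before its Plotkin powerdomain semantics \cite{Plo76} becomes fully
abstract? For deterministic PCF, the answer is parallel if
\cite{Plo77}. For angelic choice \cite{GL15} and for demonic choice
\cite{GL19}, parallel if and termination testers suffice, even in the
presence of probabilities. The erratic case is left open by those
papers and, to our knowledge, by later work.

The difficulty is easy to locate. The existing proofs define step
functions, which are suprema, by means of parallel if, which computes
infima. Neither needs to exist in a Plotkin powerdomain: that of
$\mathrm{Bool}_\bot^2$ already fails to be bounded complete
\cite{Plo76}. One can force full abstraction by adding a constant for
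every compact element of every type. The real question is whether
finitely many constants will do.

Our approach resembles an idea of Goubault-Larrecq \cite{GL19}, who faced a
similar difficulty with the probabilistic powerdomain. He keeps two
kinds of domains apart: those produced by the troublesome powerdomain,
and well-behaved ones, in which step functions live. Non-determinism
takes him from the first kind to the second. In his language the
separation is enforced by the types. We leave the types of PCF alone and
make a similar passage inside the model. An element of a finite pointed
poset will be turned into a non-deterministically chosen \emph{code} in
a Scott domain, from which it can be recovered exactly.

Let $\PCF$ be PCF with powerdomain types $\T\sigma$, erratic choice,
and testers for may and must termination. We prove the following.
\begin{itemize}
\item Add to $\PCF$ any set of constants in whose types $\T$ is applied
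  only to ground types and to types of bounded finite cardinality. The
  result is not fully abstract (Theorem~\ref{thm:fail}).
\item Add to $\PCF$ three computable constants $\uniq$, $\quo$ and
  $\evl$. Then every compact element is definable, and the result is
  inequationally fully abstract (Theorem~\ref{thm:fa}).
\end{itemize}
The constants $\quo$ and $\evl$ are indexed families of finite tables,
not primitives that a programmer would ask for. The first result shows
that tables of bounded size could not replace them.

\paragraph{Outline}
Section~\ref{sec:related} discusses earlier work and
Section~\ref{sec:prelim} fixes notation. The codes, the languages and
their semantics are in Section~\ref{sec:lang}. Soundness and adequacy
are proved in Sections~\ref{sec:sound} and~\ref{sec:adeq}, and a context
lemma in Section~\ref{sec:cons}. The negative result occupies
Section~\ref{sec:fail} and the positive one Section~\ref{sec:fa}.
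Section~\ref{sec:concl} lists some questions that remain.

\section{Related Work}
\label{sec:related}

Powerdomain models of non-deterministic typed $\lambda$-calculi, and
their full abstraction problem, go back to Hennessy and Ashcroft
\cite{HA80} and to Astesiano and Costa \cite{AC80}. Sieber \cite{Sie93}
studies the call-by-value case. Fully abstract models of other kinds are
known, built from games \cite{HM99} or from biorders \cite{Lai17}. Our
concern is the original model of Scott-continuous maps, with
powerdomains available at every type.

The closest results are Goubault-Larrecq's. Our base language is
patterned on the monadic extensions of PCF in \cite{GL15}, where full
abstraction is obtained in the angelic cases. The demonic case is
treated in \cite{GL19}, in call-by-push-value. We take from \cite{GL19} the style of the operational semantics,
the logical relation used for adequacy, and its reuse for a context
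lemma, an argument credited there to Jung (see \cite{Str06}). May and
must testers at higher types were studied by Escard\'o \cite{Esc09}.

Several other ingredients are classical. Logical relations of higher
arity are the standard way of proving undefinability \cite{Sie92}.
Reducing all types to a single one is the method of universal types
\cite{Lon03}, which we apply one finite approximation at a time. The
retraction in Proposition~\ref{prop:code} is the finite case of
Plotkin's theorem on $\mathbb T^\omega$ \cite{Plo78}. Finite covers
without short cycles are familiar in graph theory and in modal logic
\cite{Ott04}.

Our negative result has two relatives outside semantics: the gap between
stochastic and realizable monotonicity \cite{FM01}, and Tardos' finite
poset whose clone of monotone operations is not finitely generated
\cite{Tar86}. We use neither.

\section{Preliminaries}
\label{sec:prelim}

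The facts in this section are standard \cite{Plo76,AJ94}. By
\emph{domain} we mean a pointed $\omega$-bifinite domain, with its Scott
topology. For two subsets of a poset, $A\EM B$ means that every element
of $A$ is below some element of $B$, and every element of $B$ is above
some element of $A$. A \emph{lens} is a non-empty intersection of a
closed set and a compact saturated set. The Plotkin powerdomain of a
domain is its set of lenses ordered by $\EM$, and is again a domain. We
write $\langle Y\rangle$ for the least lens containing $Y$. For finite
non-empty $Y$, this is the order-convex hull of $Y$.

Let $TX$ be the Plotkin powerdomain of $X\cup\{\dv\}$, where $\dv$ is a
fresh least element standing for divergence. The least element of $TX$
is $\{\dv\}$. Its compact elements are the lenses $\langle B\rangle$,
where $B$ is a finite non-empty set of compact elements of
$X\cup\{\dv\}$. This is a locally continuous strong monad, with
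\[
  \eta(x)=\{x\},\qquad
  f^\dagger(A)=\Big\langle\bigcup_{a\in A}f(a)\Big\rangle
  \quad\text{where } f(\dv)=\{\dv\},\qquad
  Tg=(\eta\circ g)^\dagger .
\]
For $U$ open in $X$, write $A\models\may\,U$ if $A$ meets $U$, and
$A\models\must\,U$ if $A\subseteq U$. The letter $m$ ranges over
$\{\may,\must\}$. We will use two properties.
\begin{description}
\item[(P1)] The sets $\{A\mid A\models m\,U\}$ are open. Moreover,
  $A\leq B$ if and only if $A\models m\,U$ implies $B\models m\,U$ for
  all $m$ and $U$.
\item[(P2)] $f^\dagger(A)\models m\,U$ if and only if
  $A\models m\,\{x\mid f(x)\models m\,U\}$.
\end{description}

\section{The Languages $\PCF$ and $\PCF^+$}
\label{sec:lang}

\subsection{Types and their Semantics}

The types are
$\sigma,\tau::=\unitT\mid\intT\mid\sigma\to\tau\mid\T\sigma$, and the
first two are the \emph{ground} types. We let
$\Eval\unitT=\{\bot<\top\}$, $\Eval\intT=\Z_\bot$ and
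$\Eval{\T\sigma}=T\Eval\sigma$, and $\Eval{\sigma\to\tau}$ is the domain
of continuous maps. Two types play a special role:
\[
  \LL=\intT\to\intT,\qquad \KK=\LL\to\T\LL .
\]

For $n\in\mathbb N$, define $d_n^\sigma\colon\Eval\sigma\to\Eval\sigma$
as follows. The map $d_n^\unitT$ is the identity, $d_n^\intT(k)$ is $k$
if $|k|\leq n$ and $\bot$ otherwise,
$d_n^{\sigma\to\tau}(f)=d_n^\tau\circ f\circ d_n^\sigma$, and
$d_n^{\T\sigma}=Td_n^\sigma$. These maps are idempotent, have finite
images, and form a chain whose supremum is the identity. The compact
elements of $\Eval\sigma$ are those in the image of some $d_n^\sigma$.
They have finite descriptions, from which their order can be computed.

We now build the codes. A set is \emph{pairwise bounded} if any two of
its elements have a common upper bound.

\begin{lemma}
  \label{lem:cover}
  From a finite poset $F$ with a least element, one can compute a finite
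  poset $G$ and a monotonic surjection $\pi\colon G\to F$ such that:
  \begin{enumerate}
  \item $p\leq p'$ implies $\pi^{-1}(p)\EM\pi^{-1}(p')$;
  \item every pairwise bounded subset of $G$ has a supremum.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $0$ be the least element of $F$, let $h=|F|$, and let $E$ be the
  set of pairs $(p,p')$ with $0<p<p'$. Let $W$ be the set of reduced
  words of length at most $6h$ in the free group on $E$, and $H$ be the
  group of permutations of $W$, acting on the right. Right
  multiplication by $e\in E$ is a partial injection of $W$. We extend it
  to some $\gamma_e\in H$. A non-empty word $w\in W$, evaluated at the
  elements $\gamma_e$, sends the empty word to $w$. Hence it does not
  evaluate to the identity.

  Consider the directed graph with vertices $(p,a)$, for $p\neq0$ and
  $a\in H$, and with an arc $(p,a)\to(p',a\gamma_e)$ for each
  $e=(p,p')\in E$ and $a\in H$. Let $G$ be its set of vertices, ordered
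  by reachability, plus a least element. Let $\pi$ map $(p,a)$ to $p$,
  and the least element to $0$. The arcs over $(p,p')$ form a bijection
  from $\pi^{-1}(p)$ to $\pi^{-1}(p')$, which gives item~1.

  Two distinct arcs with a common endpoint lie over distinct elements of
  $E$. An undirected cycle therefore spells a reduced word that
  evaluates to the identity, and so has length greater than $6h$. A
  directed path has fewer than $h$ arcs. It follows that \emph{the union
  of at most six directed paths is a forest}.

  In a tree, write $[x,y]$ for the simple path between $x$ and $y$.
  Suppose that the tree contains directed paths from $x$ and from $y$ to
  some $u$. The median $w$ of $x,y,u$ lies on $[x,y]$, the paths $[x,w]$
  and $[y,w]$ are directed towards $w$, and $w\leq u$. Call $w$ the
  \emph{peak} of $[x,y]$. It does not depend on $u$, since an arc
  between two different peaks would point both ways. Below, we ignore
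  the least element of $G$, for which the claims are trivial.

  \emph{Two elements $x,y$ with an upper bound have a supremum.} Given
  upper bounds $u$ and $v$, four directed paths from $x,y$ to $u,v$ form
  a tree. The peak of $[x,y]$ is an upper bound of $x,y$ that lies below
  both $u$ and $v$. The finite set of upper bounds of $x,y$ is thus
  filtered, and has a least element.

  \emph{Three pairwise bounded elements $x,y,z$ have an upper bound.}
  Six directed paths witnessing the assumption form a tree. Let $c$ be
  the median of $x,y,z$. If the peak $w$ of $[x,y]$ lies on $[x,c]$,
  then $y\leq c\leq w$. If it lies on $[y,c]$, then $x\leq c\leq w$. The
  same holds for the other pairs, so at least two of the three elements
  are below $c$, say $y$ and $z$. If $x\leq c$ too, then $c$ is an upper
  bound. Otherwise $w$ lies on $[x,c]$, and $w$ is an upper bound.

  By these two claims, replacing two members of a pairwise bounded set
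  by their supremum yields a smaller pairwise bounded set with the same
  upper bounds. Item~2 follows by induction.
\end{proof}

\begin{proposition}[Codes]
  \label{prop:code}
  From a finite poset $F$ with a least element, one can compute a
  monotonic map $q_F\colon F\to\Eval{\T\LL}$ with compact values, and a
  continuous map $e_F\colon\Eval\LL\to F$, such that
  $Te_F\circ q_F=\eta$.
\end{proposition}
\begin{proof}
  Take $G$ and $\pi$ from Lemma~\ref{lem:cover}, and name the elements
  of $G$ by distinct integers. For $x\in G$, let $\iota(x)\in\Eval\LL$
  map $g\in G$ to $1$ if $g\leq x$, and to $0$ if $g$ and $x$ have no
  common upper bound. All its other values are $\bot$. The map $\iota$
  is monotonic and has compact values.

  If $g$ and $g'$ have no common upper bound, then $\iota(g)(g)=1$ and
  $\iota(g')(g)=0$. Hence $\{g\mid\iota(g)\leq l\}$ is pairwise bounded
  for every $l\in\Eval\LL$. Let $r(l)$ be its supremum. The map $r$ is
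  continuous because each $\iota(g)$ is compact. Since
  $\iota(g)\leq\iota(x)$ is equivalent to $g\leq x$, we have
  $r(\iota(x))=x$.

  Let $e_F=\pi\circ r$ and $q_F(p)=\langle\iota(\pi^{-1}(p))\rangle$.
  Then $q_F$ is monotonic by Lemma~\ref{lem:cover}, item~1, and
  $Te_F(q_F(p))=\langle\pi(\pi^{-1}(p))\rangle=\{p\}$.
\end{proof}

\subsection{Syntax}

The terms of $\PCF$ are those of the simply typed $\lambda$-calculus,
together with:
\begin{itemize}
\item $\st:\unitT$, $\underline k:\intT$ for $k\in\Z$, and
  $\kw{succ}\,M,\ \kw{pred}\,M:\intT$ for $M:\intT$;
\item $\kw{rec}\,x_\sigma.M:\sigma$ for $M:\sigma$;
\item $M;N:\sigma$ for $M:\unitT$ and $N:\sigma$, and
  $\ifz MNP:\sigma$ for $M:\intT$ and $N,P:\sigma$;
\item $\val M:\T\sigma$ for $M:\sigma$, and
  $\lett{x_\sigma}MN:\T\tau$ for $M:\T\sigma$ and $N:\T\tau$;
\item the erratic choice $M\ovee N:\T\sigma$ for $M,N:\T\sigma$;
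\item the testers $\may\,M,\ \must\,M:\unitT$ for $M:\T\unitT$.
\end{itemize}
We abbreviate $\kw{rec}\,x.x$ as $\Omega$. Given a set $\mathcal C$ of
constants, each with a type and a denotation, $\PCF+\mathcal C$ is the
corresponding extension. The language $\PCF^+$ is the extension by
\[
  \uniq:\T\intT\to\intT,\qquad
  \quo:\intT\to\KK\to\T\LL,\qquad
  \evl:\intT\to\LL\to\KK .
\]

\subsection{Denotational Semantics}

The PCF constructs have their usual call-by-name meaning, with
$\Eval\st=\top$. The term $M;N$ denotes $\Eval N$ if $\Eval M=\top$, and
$\bot$ otherwise. We interpret $\val$ by $\eta$, $\kw{let}$ by
$(f,A)\mapsto f^\dagger(A)$, and $\ovee$ by
$(A,B)\mapsto\langle A\cup B\rangle$. The term $m\,M$ denotes $\top$ if
and only if $\Eval M\models m\,\{\top\}$.

We use the names of the three constants for their denotations too. Let
$\uniq(A)=k$ if $A=\{k\}$ with $k\in\Z$, and $\uniq(A)=\bot$ otherwise.
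For $n\in\mathbb N$, let $F_n$ be the image of $d_n^\KK$, and let
\[
  \quo(n)=q_{F_n}\circ d_n^\KK,\qquad \evl(n)=e_{F_n}.
\]
On negative integers and on $\bot$, both return $\bot$. By
Proposition~\ref{prop:code},
\begin{equation}
  \label{eq:qe}
  T(\evl(n))\circ\quo(n)=\eta\circ d_n^\KK\qquad(n\in\mathbb N).
\end{equation}

\begin{definition}
  For closed terms $M,N:\sigma$ of $\PCF+\mathcal C$, let $M\precsim N$
  if $\Eval{QM}\leq\Eval{QN}$ for every closed term $Q:\sigma\to\unitT$
  of that language. The language is \emph{fully abstract} if
  $M\precsim N$ is equivalent to $\Eval M\leq\Eval N$, at every type.
\end{definition}
This is the contextual preorder of any adequate operational semantics;
for $\PCF^+$, see Corollary~\ref{cor:op}. Since $Q$ may end with a
tester, it accounts for both may and must termination.

An element is \emph{definable} if it is the denotation of a closed term.
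A type is \emph{constructible} if all its compact elements are
definable. It is \emph{testable} if, for each compact element $a$, some
closed term $t_a$ defines the characteristic map of ${\uparrow}a$.

\begin{lemma}
  \label{lem:test}
  In every language $\PCF+\mathcal C$:
  \begin{enumerate}
  \item ground types are constructible and testable, and $\LL$ is
    constructible;
  \item if $\sigma$ is constructible, resp.\ testable, then so is
    $\T\sigma$;
  \item if $\sigma$ is constructible and $\tau$ is testable, then
    $\sigma\to\tau$ is testable.
  \end{enumerate}
\end{lemma}
\begin{proof}
  At type $\unitT$, conjunction is $M;N$, and disjunction is
  $M\vee N=\may(\val M\ovee\val N)$.

  1. The compact elements of $\Eval\LL$ are the constant maps and the
  strict maps with finitely many values other than $\bot$. They are
  defined by nested conditionals. The rest is clear.

  2. A compact lens $\langle B\rangle$ is defined by a choice among
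  terms $\val M$, and $\Omega$ if $\dv\in B$. We have
  $\langle B\rangle\leq A$ if and only if $A\models\may\,{\uparrow}b$
  for every $b\in B\setminus\{\dv\}$ and, in case $\dv\notin B$, also
  $A\models\must\,{\uparrow}B$. These conditions are tested by
  $\may(\lett xA{\val(t_b\,x)})$ and
  $\must(\lett xA{\val(\bigvee_{b\in B}t_b\,x)})$.

  3. If $a=d_n^{\sigma\to\tau}(a)$, then $a\leq f$ if and only if
  $a(b)\leq f(b)$ for each of the finitely many $b$ in the image of
  $d_n^\sigma$. Each $a(b)$ is compact.
\end{proof}

In particular, $\intT$, $\T\intT$, $\LL$ and $\KK$ are testable in $\PCF$
itself, and $\intT$ and $\T\LL$ are constructible there. The terms $t_a$,
and a term $\ulcorner b\urcorner$ defining a given compact element $b$,
can be computed at those types.

\subsection{Operational Semantics}

The \emph{frames} are $[\,]N$, $\kw{succ}\,[\,]$, $\kw{pred}\,[\,]$,
$[\,];N$, $\ifz{[\,]}NP$ and $\lett x{[\,]}N$. A \emph{stack} $S$ is a
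closed context of type $\unitT$ obtained by nesting frames inside $[\,]$,
$\may\,[\,]$ or $\must\,[\,]$. If its hole has a type $\T\sigma$, then
$S$ must consist of some $m\,[\,]$ and of $\kw{let}$ frames. We then call
$S$ an \emph{$m$-stack}. By (P2), an $m$-stack satisfies
\begin{equation}
  \label{eq:stack}
  \Eval S(A)=\top\iff A\models m\,U_S,
  \qquad\text{where } U_S=\{x\mid\Eval S(\eta(x))=\top\}.
\end{equation}

The basic reductions $M\to M'$ are $\beta$-reduction, the unfolding of
$\kw{rec}$, the rules for $\kw{succ}$, $\kw{pred}$ and $\kw{ifz}$ on
numerals, $\st;N\to N$, and $\lett x{\val M}N\to N[x:=M]$. Convergence
$M\cv$ of closed terms of type $\unitT$ is defined inductively.
\begin{description}
\item[(R1)] $\st\cv$. If $M\cv$, then $m(\val M)\cv$.
\item[(R2)] If $M\to M'$ and $S[M']\cv$, then $S[M]\cv$.
\item[(R3)] $S[M\ovee N]\cv$ if $S$ is a $\may$-stack and one of
  $S[M]\cv$, $S[N]\cv$ holds, or if $S$ is a $\must$-stack and both hold.
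\item[(R4)] If $m\,M\cv$ and $S[\st]\cv$, then $S[m\,M]\cv$.
\end{description}
Each constant $c$ of $\PCF^+$ has a type
$\sigma_1\to\dots\to\sigma_k\to\rho$, with every $\sigma_i$ among
$\intT$, $\T\intT$, $\LL$, $\KK$, and with $\rho$ equal to $\intT$ or
$\T\LL$. It maps compact arguments to compact values, computably. We add
one rule.
\begin{description}
\item[(R5)] If $a_1,\dots,a_k$ are compact, $t_{a_i}M_i\cv$ for every
  $i$, and $S[\ulcorner c(a_1)\cdots(a_k)\urcorner]\cv$, then
  $S[c\,M_1\cdots M_k]\cv$.
\end{description}
Derivations are finite and can be checked mechanically, so convergence
is semi-decidable.

\section{Soundness}
\label{sec:sound}

\begin{proposition}[Soundness]
  \label{prop:sound}
  In every language $\PCF+\mathcal C$, the predicate $\Eval M=\top$ is
  closed under (R1)--(R4). In $\PCF^+$ it is also closed under (R5).
\end{proposition}
\begin{proof}
  Rules (R1) and (R4) are immediate, and basic reductions preserve
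  denotations. Rule (R3) follows from (\ref{eq:stack}). The premises of
  (R5) give $a_i\leq\Eval{M_i}$, and we conclude by monotonicity.
\end{proof}

\section{Adequacy}
\label{sec:adeq}

Fix a language $\PCF+\mathcal C$. For now, let $\cv$ be \emph{any}
predicate closed under (R1)--(R4). Write $M\preccurlyeq M'$ if $S[M]\cv$
implies $S[M']\cv$ for every stack $S$. We define a relation $x\lr M$
between elements and closed terms of the same type.
\begin{itemize}
\item At ground types, $x\lr M$ if $x=\bot$ or
  $\underline x\preccurlyeq M$, where $\underline\top$ is $\st$.
\item At $\sigma\to\tau$, $f\lr M$ if $x\lr N$ implies $f(x)\lr MN$.
\item At $\T\sigma$, say that an $m$-stack $S$ \emph{accepts} an open
  set $U$ if $S[\val N]\cv$ whenever $x\lr N$ and $x\in U$. Then
  $A\lr M$ if, for every $m$ and every $m$-stack $S$ accepting a set $U$
  with $A\models m\,U$, we have $S[M]\cv$.
\end{itemize}

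\begin{lemma}
  \label{lem:closed}
  The set $\{x\mid x\lr M\}$ is closed and contains $\bot$. If $x\lr M$
  and $M\preccurlyeq M'$, then $x\lr M'$.
\end{lemma}
\begin{proof}
  By induction on the type. At $\T\sigma$, the set is an intersection of
  complements of the open sets of (P1), none of which contains
  $\{\dv\}$. At function types, note that $M\preccurlyeq M'$ implies
  $MN\preccurlyeq M'N$, because $[\,]N$ is a frame.
\end{proof}

\begin{proposition}
  \label{prop:fund}
  If $M$ is closed and $\Eval c\lr c$ for every $c\in\mathcal C$ that
  occurs in $M$, then $\Eval M\lr M$.
\end{proposition}
\begin{proof}
  We prove the statement for open terms, with related environments and
  closed substitutions, by induction on the term. Variables, constants
  and applications are immediate. For abstractions and $\kw{rec}$, use
  (R2) and Lemma~\ref{lem:closed}, the latter to pass to the supremum of
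  the iterates.

  For $\ifz MNP$ with $0\lr M$, we have
  $N\preccurlyeq\ifz{\underline0}NP\preccurlyeq\ifz MNP$, and
  Lemma~\ref{lem:closed} applies. The other values of the guard, and the
  terms $M;N$, $\kw{succ}\,M$ and $\kw{pred}\,M$, are similar. The case
  of $\val$ is the definition of acceptance, and that of $\ovee$ is (R3).

  For $\kw{let}$, assume that $A\lr M$ and that $x\lr P$ implies
  $f(x)\lr N[y:=P]$. Let the $m$-stack $S$ accept $U$, with
  $f^\dagger(A)\models m\,U$. By (R2), $S[\lett y{[\,]}N]$ accepts
  $U'=\{x\mid f(x)\models m\,U\}$. By (P2), $A\models m\,U'$. Hence
  $S[\lett yMN]\cv$.

  For a tester, assume that $A\lr M$ and $A\models m\,\{\top\}$. By (R1),
  $\top\lr N$ implies $N\cv$, and so the stack $m\,[\,]$ accepts
  $\{\top\}$. Therefore $m\,M\cv$, and (R4) gives
  $\st\preccurlyeq m\,M$.
\end{proof}

\begin{theorem}[Adequacy]
  \label{thm:adeq}
  In $\PCF^+$, with $\cv$ defined by (R1)--(R5), a closed term
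  $M:\unitT$ converges if and only if $\Eval M=\top$.
\end{theorem}
\begin{proof}
  One direction is Proposition~\ref{prop:sound}. The other follows from
  Proposition~\ref{prop:fund} once we know that $c\lr c$ for the three
  constants. Let $x_i\lr M_i$, let $a_i\leq x_i$ be compact, and let
  $b=c(a_1)\cdots(a_k)$. The terms $t_{a_i}$ and $\ulcorner b\urcorner$
  are in $\PCF$, so Proposition~\ref{prop:fund} applies to them. It
  gives $t_{a_i}M_i\cv$ and $b\lr\ulcorner b\urcorner$. By (R5),
  $\ulcorner b\urcorner\preccurlyeq c\,M_1\cdots M_k$, whence
  $b\lr c\,M_1\cdots M_k$. These elements $b$ form a directed family
  with supremum $c(x_1)\cdots(x_k)$, and we conclude by
  Lemma~\ref{lem:closed}.
\end{proof}

\section{Consequences of Adequacy}
\label{sec:cons}

\begin{corollary}
  \label{cor:op}
  For closed terms $M,N$ of $\PCF^+$, $M\precsim N$ if and only if
  $C[M]\cv$ implies $C[N]\cv$ for every closed context $C$ of type
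  $\unitT$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:adeq}, noting that $C[M]$ and
  $(\lambda x.C[x])M$ have the same denotation.
\end{proof}

Fix an integer $s\geq3$. A type is \emph{$s$-small} if, in each of its
subterms $\T\tau$, either $\tau$ is ground or $\Eval\tau$ has at most $s$
elements. The $s$-small types are closed under subterms and under
$\to$. Let $\mathcal C_s$ contain a constant for \emph{every} element of
every $s$-small type.

\begin{proposition}[Context lemma]
  \label{prop:context}
  In $\PCF+\mathcal C_s$, let $\sigma$ be any type and let
  $M,N:\sigma\to\unitT$ be closed. If $\Eval M(x)\leq\Eval N(x)$ for
  every definable $x$, then $M\precsim N$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:sound}, we may use the relation $\lr$ with
  $P\cv$ taken to mean $\Eval P=\top$. We claim that, at $s$-small
  types, $x\lr P$ if and only if $x\leq\Eval P$. The proof is by
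  induction on the type. At ground types, some stack tests for each
  given value. At function types, the claim follows from the induction
  hypothesis, because every argument is denoted by a constant.

  Consider an $s$-small type $\T\tau$. Assume that $A\leq\Eval P$. If an
  $m$-stack $S$ accepts $U$, then $U\subseteq U_S$, as one sees by using
  the constant for each $x\in U$. So $A\models m\,U$ implies
  $\Eval P\models m\,U_S$, that is, $S[P]\cv$ by (\ref{eq:stack}). Hence
  $A\lr P$.

  Conversely, assume that $A\lr P$. For an open set $U$, let
  $u:\tau\to\unitT$ be the constant for its characteristic map. By the
  induction hypothesis, the stack $m(\lett y{[\,]}{\val(u\,y)})$ accepts
  $U$. So $A\models m\,U$ implies $\Eval P\models m\,U$, and
  $A\leq\Eval P$ by (P1). This proves the claim.

  In particular $\Eval c\lr c$ for all $c\in\mathcal C_s$, and
  Proposition~\ref{prop:fund} applies to every closed term. If $x\lr P$
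  at type $\sigma$, then $\Eval M(x)\lr MP$, so
  $\Eval M(x)\leq\Eval{MP}\leq\Eval{NP}$, and $\Eval M(x)\lr NP$. Thus
  $\Eval M\lr N$. For every closed $Q$ we obtain
  $\Eval Q(\Eval M)\lr QN$, namely $\Eval{QM}\leq\Eval{QN}$.
\end{proof}

\section{The Failure of Full Abstraction}
\label{sec:fail}

Let an input travel around a closed zigzag, and follow one possible
output of a program along with it. That output may need several turns to
come back to its initial value. We show that small constants only ever
force numbers of turns with small prime factors.

\subsection{Loops}

A positive integer is \emph{smooth} if its prime factors are at most
$s$. A \emph{loop} in a poset is a sequence $(x_i)_{i\in\Z}$ that has a
smooth even period and satisfies $x_{2t}\leq x_{2t+1}\geq x_{2t+2}$ for
every $t$. Finitely many loops have a common smooth even period, so
applying a monotonic map to them pointwise yields a loop.

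We define a set $R_\sigma$ of loops in $\Eval\sigma$.
\begin{itemize}
\item At ground types, $R_\sigma$ contains all loops.
\item A loop $(f_i)$ is in $R_{\sigma\to\tau}$ if
  $(f_i(x_i))\in R_\tau$ for every $(x_i)\in R_\sigma$.
\item A loop $(A_i)$ is in $R_{\T\sigma}$ if $\dv\in A_i$ for some $i$,
  or if it has a \emph{thread}, namely some $(g_i)\in R_\sigma$ with
  $g_i\in A_i$ for every $i$.
\end{itemize}

\begin{lemma}
  \label{lem:full}
  \begin{enumerate}
  \item A loop in $\Eval\sigma$ that takes the value $\bot$ is in
    $R_\sigma$.
  \item If $\sigma$ is $s$-small, every loop in $\Eval\sigma$ is in
    $R_\sigma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both items are proved by induction on $\sigma$. Only item~2 at a type
  $\T\tau$ needs an argument. Let $(A_i)$ be a loop in which $\dv$ never
  occurs, with smooth even period $\ell$. By the induction hypothesis,
  it is enough to find a loop $(g_i)$ with $g_i\in A_i$.

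  Suppose that $\tau$ is ground. Let $g_i=\bot$ if $\bot\in A_i$.
  Otherwise $A_i$ is a finite set of maximal elements, and we let $g_i$
  be the first of them in some fixed enumeration. This choice is
  monotonic in $A_i$, because $\bot\notin A$ and $A\leq B$ imply $A=B$.

  Suppose instead that $\Eval\tau$ has at most $s$ elements. Start from
  any $g_0\in A_0$. The definition of $\EM$ lets us choose, one after
  the other, $g_i\in A_i$ with $g_0\leq g_1\geq g_2\leq\cdots$. There
  are $0\leq a<b\leq s$ such that $g_{a\ell}=g_{b\ell}$. Repeating the
  segment between these two positions gives the required loop, whose
  period $(b-a)\ell$ is smooth.
\end{proof}

\begin{lemma}
  \label{lem:inv}
  If $\Eval\sigma$ is finite and $x\in\Eval\sigma$ is definable in
  $\PCF+\mathcal C_s$, then the constant sequence $(x)$ is in
  $R_\sigma$.
\end{lemma}
\begin{proof}
  The denotation of a term is the directed supremum of those of its
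  finite unfoldings, in which $\kw{rec}$ only occurs as $\Omega$. As
  $\Eval\sigma$ is finite, one of them denotes $x$. It therefore
  suffices to prove the following for such terms $M:\tau$, by induction:
  if the environments $\rho_i$ give each free variable a loop in $R$,
  then $(\Eval M\rho_i)\in R_\tau$.

  That sequence is always a loop. Variables, abstractions and
  applications are handled by the definition of $R$ at function types.
  Lemma~\ref{lem:full} covers $\Omega$, the constants, and all terms of
  ground type, including the testers.

  Consider $\ifz MNP$ or $M;N$. If the guard is $\bot$ at some index,
  then so is the result, and Lemma~\ref{lem:full}, item~1, applies.
  Otherwise the guard is a loop of maximal elements, hence is constant,
  and we use the induction hypothesis on the selected branch.

  The loop for $M$ is a thread of the loop for $\val M$. The remaining
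  cases use the fact that a loop $(B_i)$ is in $R_{\T\tau}$ as soon as
  some $(B'_i)\in R_{\T\tau}$ has $B'_i\subseteq B_i$ for all $i$. This
  settles $\ovee$. For $\kw{let}$, take $(A_i)\in R_{\T\tau'}$ and
  $(f_i)\in R_{\tau'\to\T\tau}$. If $\dv\in A_i$, then
  $\dv\in f_i^\dagger(A_i)$. Otherwise $(A_i)$ has a thread $(g_i)$, the
  loop $(f_i(g_i))$ is in $R_{\T\tau}$, and
  $f_i(g_i)\subseteq f_i^\dagger(A_i)$.
\end{proof}

\subsection{The Need for Unbounded Types}

Choose a prime $p>s$. Let $\tau_p=\unitT\to\dots\to\unitT\to\unitT$, with
$3p$ arguments, and let
\[
  \sigma_p=\unitT\to\unitT\to\unitT\to\T\tau_p .
\]
Let $y_j\in\Eval{\tau_p}$, for $j\in\Z/3p\Z$, be the projections, and let
$\vee$ be pointwise disjunction. We identify $\Eval\unitT^3$ with the
powerset of $\Z/3\Z$, and define $k_p\in\Eval{\sigma_p}$ by
\begin{align*}
  k_p(\emptyset)&=\{\dv\}, &
  k_p(\{i\})&=\{y_j\mid j\equiv i \bmod 3\},\\
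  k_p(\Z/3\Z)&=\{\top\}, &
  k_p(\{i,i+1\})&=\{y_j\vee y_{j+1}\mid j\equiv i\bmod 3\},
\end{align*}
where $\top$ is the largest element of $\Eval{\tau_p}$. These sets are
finite antichains, hence lenses. The map $k_p$ is monotonic, since
$y_j,y_{j+1}\leq y_j\vee y_{j+1}$. On the hexagon formed by the six
middle inputs, its outputs make up a single cycle that winds around $p$
times.

\begin{lemma}
  \label{lem:undef}
  The map $k_p$ is not definable in $\PCF+\mathcal C_s$.
\end{lemma}
\begin{proof}
  Let $x_{2t}=\{t\}$ and $x_{2t+1}=\{t,t+1\}$, modulo $3$. The three
  coordinates of this sequence are loops of period $6$ in $\Eval\unitT$.
  If $k_p$ were definable, then $(k_p(x_i))$ would be in
  $R_{\T\tau_p}$ by Lemma~\ref{lem:inv}. Since $\dv$ does not occur in
  it, it would have a thread $(g_i)$.

  Write $g_{2t}=y_j$, with $j\equiv t\bmod 3$. The only element of
  $k_p(x_{2t+1})$ above $y_j$ is $y_j\vee y_{j+1}$. The only element of
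  $k_p(x_{2t+2})$ below $y_j\vee y_{j+1}$ is $y_{j+1}$. Hence
  $g_{2t+2}=y_{j+1}$. Every even period of $(g_i)$ is therefore a
  multiple of $6p$, and none is smooth.
\end{proof}

\begin{theorem}
  \label{thm:fail}
  Let $\mathcal C$ be any set of constants whose types are all
  $s$-small, for some $s$. Then $\PCF+\mathcal C$ is not fully abstract.
  In fact, there are two closed $\PCF$ terms with different denotations
  such that $M\precsim N$ and $N\precsim M$.
\end{theorem}
\begin{proof}
  The domain $\Eval{\sigma_p}$ is finite, and $\sigma_p$ is testable in
  $\PCF$ by Lemma~\ref{lem:test}. Let $M=t_{k_p}$ and
  $N=\lambda f.\bigvee_{k>k_p}t_k\,f$. Their denotations differ at $k_p$
  and nowhere else. By Lemma~\ref{lem:undef} and
  Proposition~\ref{prop:context}, $M\precsim N$ and $N\precsim M$ hold
  in $\PCF+\mathcal C_s$. They then hold in $\PCF+\mathcal C$, which has
  fewer contexts.
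\end{proof}

The theorem allows, all at once, parallel or, parallel if at ground
types, Plotkin's existential quantifier, $\uniq$, and any finite set of
constants whose types do not mention $\intT$. Neither $M$ nor $N$
mentions $\intT$. So the fragment of $\PCF$ without $\intT$ has no fully
abstract extension by finitely many constants at all.

\section{Full Abstraction}
\label{sec:fa}

We now work in $\PCF^+$. Our goal is to carry (\ref{eq:qe}) from $\KK$
over to every type.

\begin{definition}
  A type $\sigma$ is \emph{codable} if, for every $n$, there are
  definable maps $q\colon\Eval\sigma\to\Eval{\T\LL}$ and
  $e\colon\Eval\LL\to\Eval\sigma$ such that
  $Te\circ q=\eta\circ d_n^\sigma$.
\end{definition}

\begin{lemma}
  \label{lem:ground}
  The ground types are codable.
\end{lemma}
\begin{proof}
  For $\unitT$, take $q=\lambda x.\val(\lambda z.\,x;\underline0)$ and
  $e=\lambda l.\ifz{(l\,\underline0)}\st\st$. For $\intT$, the map
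  $d_n^\intT$ is defined by nested conditionals. Take
  $q=\lambda x.\val(\lambda z.\,d_n^\intT x)$ and
  $e=\lambda l.\,l\,\underline0$.
\end{proof}

\begin{lemma}
  \label{lem:factor}
  Assume that, for every $n$, $d_n^\sigma=v\circ u$ for some definable
  maps $u\colon\Eval\sigma\to\Eval\KK$ and
  $v\colon\Eval\KK\to\Eval\sigma$. Then $\sigma$ is codable.
\end{lemma}
\begin{proof}
  Each element $a$ of the image of $d_n^\sigma$ is compact, and is the
  supremum of the chain $v(d_j^\KK(u(a)))$, $j\in\mathbb N$. That image
  is finite, so there is a $j$ with
  $v\circ d_j^\KK\circ u\circ d_n^\sigma=d_n^\sigma$. The maps
  $q=\quo(j)\circ u\circ d_n^\sigma$ and $e=v\circ\evl(j)$ are
  definable. By (\ref{eq:qe}),
  \[
    Te\circ q=Tv\circ\eta\circ d_j^\KK\circ u\circ d_n^\sigma
    =\eta\circ d_n^\sigma. \qedhere
  \]
\end{proof}

\subsection{$\T$ Types}

\begin{proposition}
  \label{prop:T}
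  If $\sigma$ is codable, then so is $\T\sigma$.
\end{proposition}
\begin{proof}
  Fix $n$, and take $q$ and $e$ for $\sigma$. Let
  $u(A)=\lambda z.\,q^\dagger(A)$ and $v(k)=Te(k(\bot))$. Both are
  definable with $\kw{let}$ and $\val$, and
  \[
    v\circ u=Te\circ q^\dagger=(Te\circ q)^\dagger
    =(\eta\circ d_n^\sigma)^\dagger=d_n^{\T\sigma}.
  \]
  We conclude by Lemma~\ref{lem:factor}.
\end{proof}

\subsection{Function Types}

Here we need to get a value back out of a computation that has only one
possible result.

\begin{lemma}
  \label{lem:alpha}
  For every type $\tau$, there is a definable map
  $\alpha_\tau\colon\Eval{\T\tau}\to\Eval\tau$ such that
  $\alpha_\tau\circ\eta$ is the identity.
\end{lemma}
\begin{proof}
  Take $\alpha_\unitT=\lambda A.\must\,A$, $\alpha_\intT=\uniq$,
  $\alpha_{\T\sigma}=\lambda A.\lett xAx$, and
  $\alpha_{\sigma\to\tau}=\lambda A.\lambda x.\,
  \alpha_\tau(\lett fA{\val(f\,x)})$.
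\end{proof}

\begin{proposition}
  \label{prop:arrow}
  If $\sigma$ and $\tau$ are codable, then so is $\sigma\to\tau$.
\end{proposition}
\begin{proof}
  Fix $n$, and take $q_\sigma,e_\sigma$ and $q_\tau,e_\tau$ accordingly.
  The maps
  \[
    u(f)=q_\tau\circ f\circ e_\sigma,\qquad
    v(k)=\alpha_\tau\circ Te_\tau\circ k^\dagger\circ q_\sigma
  \]
  are definable. By the monad laws,
  \[
    Te_\tau\circ u(f)^\dagger
    =(\eta\circ d_n^\tau\circ f\circ e_\sigma)^\dagger
    =T(d_n^\tau\circ f)\circ Te_\sigma .
  \]
  Therefore
  $v(u(f))=\alpha_\tau\circ T(d_n^\tau\circ f)\circ\eta\circ d_n^\sigma
  =d_n^\tau\circ f\circ d_n^\sigma$, and Lemma~\ref{lem:factor} applies.
\end{proof}

\subsection{Full Abstraction}

\begin{theorem}[Full abstraction]
  \label{thm:fa}
  In $\PCF^+$, every compact element of every type is definable. For
  closed terms $M,N$ of the same type, the following are equivalent:
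  \begin{enumerate}
  \item $C[M]\cv$ implies $C[N]\cv$, for every closed context $C$ of
    type $\unitT$;
  \item $M\precsim N$;
  \item $\Eval M\leq\Eval N$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Every type $\sigma$ is codable, by Lemma~\ref{lem:ground} and
  Propositions~\ref{prop:T} and~\ref{prop:arrow}. Let $a=d_n^\sigma(a)$
  be compact, and take $q$ and $e$ for that $n$. Since $Te(q(a))=\{a\}$,
  every $l\in q(a)$ differs from $\dv$ and satisfies $e(l)=a$. As $a$ is
  compact, $e(l')=a$ for some compact $l'\leq l$. The element $l'$ is
  definable by Lemma~\ref{lem:test}, and so is $a$. Thus every type is
  constructible. By Lemma~\ref{lem:test} again and induction on types,
  every type is testable.

  Items~1 and~2 are equivalent by Corollary~\ref{cor:op}, and item~3
  implies item~2 by monotonicity. If $\Eval M\not\leq\Eval N$, then some
  compact $a$ is below $\Eval M$ but not below $\Eval N$. Then
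  $\Eval{t_aM}=\top$ and $\Eval{t_aN}=\bot$, so item~2 fails.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:concl}

The Plotkin powerdomain model of PCF can be made fully abstract by
finitely many computable constants, but not by finitely many constants
of finite types. This sets it apart from the Scott model of
deterministic PCF, where a single first-order operation on Booleans is
enough. Both halves of the answer come from the fact that an
Egli--Milner monotonic family of sets can be a non-trivial covering of
its indexing poset. Such coverings cannot all be built from finitely
many of them, and those of large girth supply the suprema that the
powerdomain lacks.

We leave three questions open.
\begin{enumerate}
\item Can $\quo$ and $\evl$ be replaced by operators with a direct
  programming interpretation? Theorem~\ref{thm:fail} does not exclude
  polymorphic operators.
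\item Is there a finite extension in which every \emph{computable}
  element is definable? Our codes handle each finite approximation
  separately, which only yields the compact elements.
\item Do the two theorems extend to erratic and probabilistic choice
  combined? The domains involved are no longer algebraic. The recent
  solution of the Jung--Tix problem \cite{CKL26} may supply the
  approximations that would be needed.
\end{enumerate}

\end{document}
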